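\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\umu}{\boldsymbol\mu}\newcommand{\um}{\boldsymbol m}
\newcommand{\uw}{\boldsymbol w}\newcommand{\uu}{\boldsymbol u}
\newcommand{\uy}{\boldsymbol y}\newcommand{\up}{\boldsymbol p}
\newcommand{\uV}{\boldsymbol V}\newcommand{\uo}{\boldsymbol 0}
\newcommand{\fC}{\mathfrak C}\newcommand{\fR}{\mathfrak R}
\newcommand{\CO}{\mathcal O}\newcommand{\CE}{\mathcal E}\newcommand{\CI}{\mathcal I}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel kernels of large rank]{Bessel Kernels of Large Rank over the Complex Numbers}
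\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the Bessel kernel $J_{(\umu,\um)}(z^n)$ for $\mathrm{GL}_n(\BC)$ in powers of $1/(n|z|)$, with an exponentially small error and with constants independent of the rank and the index. For $\umu=\uo$ we also obtain an Airy type formula valid on the whole of $\BC^\times$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Bessel kernel $J_{(\umu,\um)}$ that occurs at a complex place in the Vorono\"\i\ summation formula for $\mathrm{GL}_n$. We shall find its asymptotic behaviour when the argument, the index and the rank vary at the same time.

\subsection{Earlier work}

Let $\umu\in\BC^n$ with $\sum\mu_l=0$, let $\um\in\BZ^n$, and put
\[
|\um|=\sum_l m_l,\qquad \fC=1+\max_l\big\{|\mu_l|,\ \big|m_l-\tfrac1n|\um|\big|\big\}.
\]
Qi \cite[Theorem 8.6]{Qi1}, \cite[Theorem 16.6]{Qi2} proved that for $|z|\gg_{A,n}\fC^2$
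\begin{equation}\label{Qi}
J_{(\umu,\um)}(z^n)=\sum_{\xi^n=1}\frac{e\big(n(\xi z+\overline{\xi z})\big)}{n|z|^{n-1}[\xi z]^{|\um|}}
\bigg(\sum_{\alpha+\beta<A}\frac{B_{\alpha,\beta}}{(\xi z)^\alpha(\overline{\xi z})^\beta}+O_{A,n}\Big(\frac{\fC^{2A}}{|z|^A}\Big)\bigg),
\end{equation}
with coefficients $B_{\alpha,\beta}$ polynomial in the index. His proof writes the kernel as a bilinear expression in solutions of two differential equations of order $n$. Such expressions are studied in greater generality by Neretin \cite{Ner}. For $n=2$ the solutions are classical Bessel functions, for which uniform expansions and sharp error bounds are available \cite{Olv,Nem}.

Both the range and the error in \eqref{Qi} depend on $n$ and $A$ in an unspecified way. We know of no published expansion of this kernel in which the rank may grow.

\subsection{Results}

We shall show that the rank is itself a large parameter. There is an \emph{absolute} constant $K$ such that, for every rank, every index, every $A\geq1$ and all $|z|\geq K\fC$,
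\begin{equation}\label{main}
J_{(\umu,\um)}(z^n)=\sum_{\xi^n=1}\frac{e\big(n(\xi z+\overline{\xi z})\big)}{n|z|^{n-1}[\xi z]^{|\um|}}\,e^{in\Phi(\xi z)}
\bigg(\sum_{\alpha<A}\frac{b_\alpha(\xi z)}{(n|z|)^\alpha}+O\Big(\Big(\frac{KA}{n|z|}\Big)^A\Big)\bigg).
\end{equation}
The implied constant is also absolute, so the best choice of $A$ gives the error $O(e^{-cn|z|})$. The functions $\Phi$ and $b_\alpha$ are explicit, with $\Phi\ll\fC^2/|z|$ and $b_0=1+O(\fC^2/|z|^2)$. They depend on the rank and the index only through the distribution of the pairs $(\mu_l,m_l)$. In particular, \eqref{main} applies to a fixed $z$ as $n\to\infty$.

The formula \eqref{main} is Corollary \ref{cor}, a special case of our main result, Theorem \ref{thm}. That theorem allows $|z|$ to be smaller than $\fC$. It applies outside thin annuli around at most $n-1$ transition circles, provided that the ovals of a certain lemniscate are not too small.

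When $\umu=\uo$ we remove every restriction on $z$. Theorem \ref{airy} gives an Airy type formula on all of $\BC^\times$, for any $n$ and $\um$, with an absolute implied constant. For the trivial index, which belongs to the $n$-fold divisor function, each term has error $O(1/n)$ relative to its envelope. In this case the kernel has an Airy edge at $|z|=1/(8\pi e^{\gamma_0})$, where $\gamma_0$ is Euler's constant.

\subsection{Method and outline}

We do not use the differential equations. The kernel is a Mellin--Barnes integral over $\BZ\times\BR$, recalled in \S\ref{s2}. In \S\ref{s3} we extend the phase of the gamma factor from $\BZ\times\BR$ to a holomorphic function of two variables, \emph{exactly}. This matters because any error in Stirling's formula would be multiplied by $n$. In \S\ref{s4} we use conformal mapping to estimate the lemniscate of a polynomial independently of its degree. In \S\ref{s5} we prove the main theorem, and \S\ref{s6} treats $\umu=\uo$.

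The general tools are classical: removal of a jump by a Cauchy integral, Poisson summation followed by stationary phase as in van der Corput's method, analytic stationary phase as in Sj\"ostrand \cite[\S2]{Sjo}, and the cubic substitution of Chester, Friedman and Ursell \cite{CFU}. We repeat the last two arguments in order to check their uniformity.

\section{Notations and preliminaries}\label{s2}

\subsection{General notations}
\begin{itemize}
\item[-] Write $e(x)=e^{2\pi ix}$ and $[z]=z/|z|$. The letters $c,C$ denote positive constants that may change from line to line.
\item[-] Put $\fR=1+\max|\Re\mu_l|$. The index is \emph{tempered} if all $\Re\mu_l=0$.
\item[-] For $z\in\BC^\times$ put $X=2\pi|z|$ and $Z=(-2\pi i\overline z)^n$.
\item[-] A real point $\uw=(a,b)$ of $\BC^2$ is identified with the number $w=a+ib$. An expression in boldface, such as $\uw+i\uV$, is always computed in $\BC^2$. The dot product is bilinear.
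\end{itemize}

\subsection{Gamma factors and Bessel kernels}
For $k\in\BZ$ let
\[
G_k(s)=i^k(2\pi)^{1-2s}\frac{\Gamma(s+\frac12k)}{\Gamma(1-s+\frac12k)}.
\]
By the reflection formula $G_k=G_{-k}$. With $s=\frac12+ib$, the definition of the kernel in \cite[\S4]{Qi1} reads
\begin{equation}\label{def}
\begin{split}
|z|^nJ_{(\umu,\um)}(z^n)&=\frac1{4\pi^2}\sum_{m\in\BZ}\int\CI(m,b)\,db,\\
\CI(m,b)&=[z]^{nm}|z|^{-2inb}\prod_{l=1}^nG_{m+m_l}(\tfrac12+ib-\mu_l).
\end{split}
\end{equation}
Each contour runs from left to right below all the poles, and its ends are horizontal with $\Im b>1/(2n)$. By Stirling's formula the ends may be bent upwards through any angle less than $\pi/2$.

We shall need the bound
\begin{equation}\label{ratio}
\big|\Gamma(\zeta+h)/\Gamma(\zeta-h)\big|\leq(|\zeta|+h+C)^{2h}\qquad(\Re\zeta\geq\tfrac12,\ h\geq1),
\end{equation}
with $C$ absolute. For $1\leq h\leq2$ it follows from Stirling's formula. Passing from $h$ to $h+1$ multiplies the quotient by $(\zeta+h)(\zeta-h-1)$, which gives the general case.

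\subsection{Two theorems on conformal maps}
See \cite[Chapters 4, 5]{Ahl}.

\emph{Koebe's theorem.} If $f$ is univalent on the disc of radius $r$ about $x$, then $|f''(x)|\leq4|f'(x)|/r$, and the image contains the disc of radius $r|f'(x)|/4$ about $f(x)$.

\emph{Teichm\"uller's theorem.} If a ring domain conformally equivalent to $1<|v|<M$ separates $\{x,x'\}$ from $\{x'',\infty\}$, then $M\leq16(1+|x-x''|/|x-x'|)$.

\section{An interpolation of the gamma factor $G_k(s)$}\label{s3}

For a small $\eta>0$ and a large $R_0$ let
\[
\mathcal T=\{\uw\in\BC^2:|\Re\uw|>R_0,\ |\Im\uw|<\eta|\Re\uw|\}.
\]
On $\mathcal T$ we use complex polar coordinates $a=R\cos\theta$, $b=R\sin\theta$, in which $\arg R$ and $\Im\theta$ are $O(\eta)$. Define
\[
\Theta_0(\uw)=2a\theta+2b(\log R-1).
\]
This function is determined up to integer multiples of $4\pi a$, and
\begin{equation}\label{grad}
\nabla\Theta_0=2(\theta,\log R),\qquad\Theta_0''\ll1/|\uw|.
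\end{equation}

\begin{lem}\label{interp}
For suitable absolute $\eta$ and $R_0$ there is a single-valued holomorphic function $\gamma$ on $\mathcal T$, real at real points, such that $\gamma(\uw)\ll1/|\uw|$ and such that $\Theta=\Theta_0+\gamma$ satisfies
\begin{equation}\label{exact}
G_k(\tfrac12+ib)=i^k(2\pi)^{-2ib}e^{i\Theta(k/2,\,b)}\qquad\big(k\in\BZ,\ (k/2,b)\in\mathcal T\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_1=1/200$. We work in the region $|R|>1$, $|\arg R|<\eta_1$, $|\Im\theta|<3\eta_1$. Put
\[
g(u)=\log\Gamma(\tfrac12+u)-u\log u+u-\tfrac12\log2\pi=-\frac1{24u}+O(|u|^{-3})\qquad(|\arg u|\leq\tfrac34\pi),
\]
and define
\begin{align*}
i\gamma_+&=g(a+ib)-g(a-ib)&&(|\Re\theta|<\tfrac23\pi),\\
i\gamma_-&=g(-a+ib)-g(-a-ib)&&(|\Re\theta-\pi|<\tfrac23\pi),
\end{align*}
with $\theta$ taken modulo $2\pi$. The formula for $G_k$ gives \eqref{exact} with $\gamma_+$ in place of $\gamma$. The formula for $G_{-k}$ gives it with $\gamma_-$, because $i^{-k}e^{-2\pi ia}=i^k$ when $a=k/2$.

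By the reflection formula, $g(u)+g(-u)=-\log(1+e(\pm u))$ for $\pm\Im u>0$. So for $|\theta\mp\frac12\pi|<3\eta_1$ we have
\[
B(R,\theta):=\frac{\gamma_+-\gamma_-}{\sin2\pi a}=\pm2\sum_{j\geq1}\frac{(-1)^je^{\mp2\pi jb}}{j}\,\frac{\sin2\pi ja}{\sin2\pi a}.
\]
Here $\pm\Re b\geq0.99|R|$ and $|a|\leq0.02|R|$, and the last quotient is at most $je^{2\pi j|a|}$ in modulus. Hence $B$ is holomorphic and $B\ll e^{-6|R|}$. For $|\Im\theta|<\eta_1$ set
\[
h(R,\theta)=\frac1{4\pi i}\sum_\pm\pm\int_{\pm\pi/2-2i\eta_1}^{\pm\pi/2+2i\eta_1}B(R,\theta')\cot\frac{\theta'-\theta}2\,d\theta'.
\]
Bending the segments away from $\theta$ shows that $h\ll e^{-6|R|}$. By the residue theorem, the boundary value of $h$ from the side $\cos\Re\theta>0$ exceeds that from the other side by $B$. Therefore
\[
\gamma=\gamma_\pm-h\sin2\pi a\qquad(\pm\cos\Re\theta>0)
\]
is holomorphic across the segments. The correction vanishes when $2a\in\BZ$, so \eqref{exact} holds. Since $|\sin2\pi a|\leq e^{|R|}$, we have $\gamma=\gamma_\pm+O(e^{-5|R|})\ll1/|R|$. Finally, $\gamma_\pm$ and $B$ are real at real points and the segments are symmetric about the real axis. Thus $h$ and $\gamma$ are real at real points.
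\end{proof}

From now on $\gamma$ denotes the function just constructed.

\section{The lemniscate and the phase}\label{s4}

\subsection{The lemniscate}
To the index we attach the polynomial
\[
P(w)=\prod_{l=1}^n(w-w_l),\qquad w_l=-\tfrac12m_l+i\Im\mu_l.
\]
The \emph{transition radii} are the numbers $|P(w)|^{1/n}/2\pi$ with $P'(w)=0$. Fix $0<\epsilon\leq1$. In \S\S\ref{s4}--\ref{s5}, \emph{all constants depend on $\epsilon$ only}. Our first assumption is
\begin{itemize}
\item[(A)] no transition radius lies in the interval $(e^{-\epsilon}|z|,e^{\epsilon}|z|)$.
\end{itemize}

Under (A), $P$ is an unbranched covering over $e^{-\epsilon n}<|P/Z|<e^{\epsilon n}$. So the lemniscate $|P|=|Z|$ consists of disjoint Jordan curves, called \emph{ovals}. By the maximum principle they lie outside one another. For an oval $\CO$, let $\nu$ be the number of zeros of $P$ inside it, counted with multiplicity, let $D$ be its diameter, and put
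\[
N=\nu D.
\]
The oval carries $\nu$ of the $n$ roots of $P(w)=Z$. It lies in a ring domain which $(P/Z)^{1/\nu}$ maps conformally onto an annulus, and the rings of different ovals are disjoint. On the ring we write
\[
\frac1\nu\log\frac PZ=\rho+i\phi,\qquad|\rho|<\frac{\epsilon n}\nu.
\]
The part $|\rho|\leq\epsilon/2$ is called the \emph{collar} of $\CO$, and the domain that the collar surrounds is called its \emph{core}. Let $\CE$ be the complement of all collars and cores. Put
\[
\Delta(w)=\min_l|w-w_l|,\qquad S(w)=\sum_l\frac1{|w-w_l|}.
\]
We say that $w$ \emph{belongs to} $\CO$ if it lies in the collar of $\CO$, or if $w\in\CE$ and $\CO$ encloses a zero nearest to $w$.

\begin{lem}\label{geom}
Assume {\rm(A)}.

{\rm(1).} On the collar of $\CO$ we have $\Delta\asymp D$ and $|P'/P|\asymp S\asymp\nu/D$.

{\rm(2).} If $w\in\CE$ belongs to $\CO$, then $\Delta\gg D$ and $\nu\ll\Delta S\ll\log|P/Z|$.
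\end{lem}

\begin{proof}
Let $w=f(\rho+i\phi)$ be the inverse function, so that $f'=\nu P/P'$. It has period $2\pi i$, and it is univalent on each disc of radius $\epsilon/2$ with centre in $|\rho|\leq\epsilon/2$. By Koebe's theorem the values of $|f'|$ in this strip are comparable with one another. Moreover, each point of the collar is the centre of a disc of radius $\gg|f'|$ which lies in the ring and does not contain the whole oval. As the oval has length $\ll|f'|$, we get $|f'|\asymp D$ and $\Delta\gg D$. The collar has diameter $\ll D$ and surrounds $\nu$ zeros. Hence $\Delta\ll D$ and $S\gg\nu/D$.

Next let $w$ be a point of the ring with $\rho\leq\epsilon n/2\nu$. The subring $\epsilon n/2\nu<\rho<\epsilon n/\nu$ separates $w$ and the zeros inside $\CO$ from $\infty$ and from each zero $w_l$ outside $\CO$. For such $w_l$, Teichm\"uller's theorem gives $e^{\epsilon n/2\nu}\leq32|w-w_l|/\Delta$. Therefore
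\begin{equation}\label{teich}
\Delta S\leq\nu+32ne^{-\epsilon n/2\nu}\ll\nu.
\end{equation}
This completes (1).

Let $w\in\CE$. If $\log|P/Z|\geq\epsilon n/2$, the upper bound in (2) follows from $\Delta S\leq n$. Otherwise $w$ lies in the ring of some oval, with $\epsilon/2<\rho<\epsilon n/2\nu$, and the bound follows from \eqref{teich} for that oval. Finally, the segment from $w$ to a nearest zero inside $\CO$ meets $\CO$ at a point $w'$, so $\Delta(w)\geq\Delta(w')\gg D$. All $\nu$ zeros inside $\CO$ are within $\Delta+D\ll\Delta$ of $w$. Hence $\Delta S\gg\nu$.
\end{proof}

\subsection{The phase}
Put $\up_l=(-\frac12m_l,-i\mu_l)\in\BC^2$. Its real part $\uw_l$ corresponds to $w_l$. Define
\begin{equation}\label{Psi}
\Psi(\uw)=\sum_l\Theta(\uw-\up_l)-2a\arg Z-2b\log|Z|.
\end{equation}
Let $\Psi_0$ be the same expression with $\Theta_0(\uw-\uw_l)$ in place of $\Theta(\uw-\up_l)$. At real points $\Psi_0$ is real, and by \eqref{grad}
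\begin{equation}\label{gradPsi}
\nabla\Psi_0=2\big(\arg(P/Z),\ \log|P/Z|\big).
\end{equation}
A branch of $e^{i\Psi}$ is determined by a value of $\arg(P/Z)=\sum\arg(w-w_l)-\arg Z$. Raising this value by $2\pi k$ multiplies $e^{i\Psi}$ by $e(2ka)$. By Lemma \ref{interp}, for every branch,
\begin{equation}\label{IPsi}
\CI(m,b)=i^{|\um|}e^{i\Psi(m/2,\,b)}.
\end{equation}

Our second assumption involves a large constant $K=K(\epsilon)$:
\begin{itemize}
\item[(B)] every oval has diameter $D\geq K\fR$.
\end{itemize}
The constant $K$ will be chosen last, and no other constant in the proofs depends on it. Put $\omega(w)=\prod|w-w_l|^{-2\Re\mu_l}$, and let $\omega_\CO$ be the value of $\omega$ at some point of $\CO$.

\begin{lem}\label{phase}
Assume {\rm(A)} and {\rm(B)}, and let $w$ belong to $\CO$. Write $\Delta=\Delta(w)$ and $S=S(w)$. On the complex ball of radius $c\Delta$ about $\uw$, each branch of $\Psi$ is holomorphic, and
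\begin{equation}\label{pert}
\Psi_0''\ll S,\qquad\Psi=\Psi_0-i\log\omega_\CO+O(\fR\Delta^2S/D).
\end{equation}
Consequently, for $\uV\in\BR^2$ with $|\uV|<c\Delta$,
\begin{equation}\label{size}
\big|e^{i\Psi(\uw+i\uV)}\big|=\omega_\CO\exp\big(-\uV\cdot\nabla\Psi_0(\uw)+O(|\uV|^2S+\Delta^2S/K)\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\Delta\gg K\fR$, all the arguments in \eqref{Psi} lie in $\mathcal T$. The bound for $\Psi_0''$ follows from \eqref{grad}. As $\uw_l-\up_l=i(0,\Re\mu_l)$, we also get from \eqref{grad} and Lemma \ref{interp} that the $l$-th terms of $\Psi$ and $\Psi_0$ differ on the ball by
\[
2i\Re\mu_l\log|w-w_l|+O(\fR\Delta/|w-w_l|).
\]
So $\Psi=\Psi_0-i\log\omega(w)+O(\fR\Delta S)$. It remains to compare $\omega(w)$ with $\omega_\CO$.

Any two points of the collar are joined within it by a path of length $O(D)$, on which $\nabla\log\omega\ll\fR\nu/D$. So $\log\omega$ varies on the collar by $O(\fR\nu)$, and $\nu\ll\Delta^2S/D$. If $w\in\CE$, take $w'\in\CO$ as in the proof of Lemma \ref{geom}. Then $|w-w_l|\leq|w'-w_l|+\Delta\ll(\Delta/D)|w'-w_l|$, and so
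\[
\Big|\log\frac{\omega(w)}{\omega(w')}\Big|\leq2\fR\sum_l\frac{\Delta}{\min\{|w-w_l|,|w'-w_l|\}}\ll\frac{\fR\Delta^2S}D.
\]
This proves \eqref{pert}. Taylor's formula then gives \eqref{size}.
\end{proof}

\section{The asymptotic expansion of $J_{(\umu,\um)}(z^n)$}\label{s5}

\subsection{The main theorem}
At a root $w$ of $P(w)=Z$ choose the branch with $\arg(P(w)/Z)=0$. By \eqref{gradPsi}, $\uw$ is then a critical point of $\Psi_0$. We shall see that $\Psi$ has exactly one critical point $\uw^*$ within distance $cD$ of $\uw$. Let $H=\Psi''(\uw^*)$, and let $\Psi_3$ be $\Psi$ minus its Taylor polynomial of degree two at $\uw^*$. Define
\begin{equation}\label{coef}
\begin{split}
C_0(w)&=2\,|P'(w)/P(w)|\,(-\det H)^{-1/2},\\
C_\alpha(w)&=C_0(w)\sum_{j=0}^{2\alpha}\frac{\big(\frac i2\,\nabla\cdot H^{-1}\nabla\big)^{j+\alpha}\big((i\Psi_3)^j\big)(\uw^*)}{j!\,(j+\alpha)!},
\end{split}
\end{equation}
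with the principal square root. Let $N_w$ be the value of $N=\nu D$ for the oval through $w$.

\begin{thm}\label{thm}
For every $0<\epsilon\leq1$ there are constants $K$ and $C$ with the following property. Let the rank $n\geq1$ and the index $(\umu,\um)$ be arbitrary, and let $z$ satisfy {\rm(A)} and {\rm(B)}. Then
\[
J_{(\umu,\um)}(z^n)=i^{|\um|}(2\pi)^{n-1}\sum_{P(w)=Z}\frac{e^{i\Psi(\uw^*)}}{|P'(w)|}\,W_w,
\]
where, for every integer $A\geq1$,
\[
\Big|W_w-\sum_{\alpha<A}C_\alpha(w)\Big|\leq\Big(\frac{CA}{N_w}\Big)^A,\qquad|C_A(w)|\leq\Big(\frac{CA}{N_w}\Big)^A.
\]
Moreover, $\uw^*=\uw+O(\fR)$ and $C_0(w)=1+O(\fR/D)$. If the index is tempered, then $\uw^*$ and $\Psi(\uw^*)$ are real.
\end{thm}

\subsection{Proof of Theorem \ref{thm}}
Let $\delta>0$ be a small constant, depending only on $\epsilon$.

\subsubsection{Shifting the contours}
Define a function on $\BR^2$ by
\[
\sigma(w)=\begin{cases}
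-\delta\epsilon D/2&\text{on the core of }\CO,\\
\delta D\rho&\text{on the collar of }\CO,\\
\delta\min_\CO\big(\epsilon D/2+C'\operatorname{dist}(w,\text{collar of }\CO)\big)&\text{on }\CE.
\end{cases}
\]
By the proof of Lemma \ref{geom}, the collar of $\CO$ is at distance $\gg D$ from all other collars. So $\sigma$ is continuous if $C'$ is a large constant, fixed before $\delta$. It has Lipschitz constant $O(\delta)$. On $\CE$ we have $\sigma\asymp\delta\Delta$. Indeed, each term in the minimum is $\gg\Delta$, and the term of an oval to which $w$ belongs is $\ll\Delta$.

In \eqref{def} we move the $m$-th contour to $b+i\sigma(w)$, where $w=\frac12m+ib$ and $b\in\BR$. A pole with real part $b$ has imaginary part at least $\Delta(w)-\fR$. On the cores $\sigma<-\fR$, and elsewhere $\sigma\leq\Delta/2<\Delta-\fR$. Hence the new contour lies below all the poles.

On $\CE$, the formulae \eqref{gradPsi}, \eqref{IPsi}, \eqref{size} and Lemma \ref{geom} (2) give
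\[
|\CI|\leq\omega_\CO\exp\big(-2\sigma\log|P/Z|+O((\delta^2+1/K)\Delta^2S)\big)\leq\omega_\CO e^{-c\nu\Delta}.
\]
We group the points according to their nearest zero. Since $\Delta\gg D$, the points of $\CE$ that belong to $\CO$ contribute $O(\omega_\CO e^{-cN})$ to \eqref{def}.

On the core of $\CO$ put $h=\delta\epsilon D/2$ and $h_l=h-\Re\mu_l$, so that $1\leq h_l\leq2h$. By \eqref{ratio},
\[
|\CI|\leq|Z|^{-2h}\prod_l(|w-w_l|+3h)^{2h_l}.
\]
The logarithm of the right side is subharmonic in $w$. Its maximum is therefore attained on the boundary $\rho=-\epsilon/2$, where the right side equals
\[
\omega(w)|P/Z|^{2h}e^{O(h^2S)}=\omega_\CO\exp\big(-\tfrac12\delta\epsilon^2N+O(\delta^2N+N/K)\big).
\]
So the core contributes $O(\omega_\CO e^{-cN})$. By \eqref{size}, so does the part $|\rho|\geq\epsilon/4$ of the collar.

Fix a smooth function $\chi$, supported in $(-\epsilon/2,\epsilon/2)$ and equal to $1$ on $[-\epsilon/4,\epsilon/4]$. We have shown that
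\begin{equation}\label{ovals}
|z|^nJ_{(\umu,\um)}(z^n)=\frac{i^{|\um|}}{4\pi^2}\sum_\CO\big(T_\CO+O(\omega_\CO e^{-cN})\big),
\end{equation}
where, with $w$ restricted to the collar of $\CO$,
\[
T_\CO=\sum_m\int\chi(\rho)\,e^{i\Psi(m/2,\,b+i\sigma)}(1+i\partial_b\sigma)\,db.
\]

\subsubsection{Poisson summation}
Consider the covering of the collar whose points are the pairs formed by a point and a value of $\arg(P/Z)$ there. It has $\nu$ components. Each is mapped bijectively onto the strip $|\rho|\leq\epsilon/2$ by $\rho+i\phi=\frac1\nu\log(P/Z)$. The points $\rho=\phi=0$ of these strips lie over the $\nu$ roots on $\CO$.

On each strip put, for $0\leq\tau\leq1$,
\[
\uV_\tau=\delta D(\tau\arctan\phi,\ \rho),\qquad
I_\tau=\iint\chi(\rho)\,e^{i\Psi(\uw+i\uV_\tau)}\det(1+i\uV_\tau')\,da\,db.
\]
Since $\nabla\Psi_0=2\nu(\phi,\rho)$ and $\Psi_0''\ll\nu/D$, we have for small $\delta$
\begin{equation}\label{good}
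\Im\Psi_0(\uw+i\uV_\tau)\geq\delta N(\tau\phi\arctan\phi+\rho^2).
\end{equation}
By \eqref{pert}, $\Psi$ differs from $\Psi_0-i\log\omega_\CO$ by $O(N/K)$.

We must give a meaning to $I_\tau$. Use the variables $\uw/D$, in which $\rho$ and $\phi$ have bounded derivatives of each order. For large $|\phi|$, the function $\Psi(\uw+i\uV_\tau)$ has gradient of size $\asymp N|\phi|$, and its second and third derivatives are $O(N|\phi|)$. Take an amplitude which is bounded in $C^2$ and supported where $\phi=\phi_0+O(1)$. Two integrations by parts, or the trivial bound if $\phi_0$ is bounded, show that its integral against $e^{i\Psi(\uw+i\uV_\tau)}da\,db$ is
\begin{equation}\label{nonstat}
\ll D^2(1+|\phi_0|)^{-2}\sup|e^{i\Psi(\uw+i\uV_\tau)}|,
\end{equation}
the supremum being taken over the support. So we may define $I_\tau$ by inserting a cutoff $\beta_T$ and letting $T\to\infty$. Here $\beta_T$ has bounded derivatives, equals $1$ for $|\phi|\leq T$, and is supported in $|\phi|\leq T+O(1)$. The limit does not depend on the choice of cutoffs.

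Now split the collar into simply connected pieces by a partition of unity, and apply Poisson summation in $m=2a$ on each piece. The dual factors $e(2ka)$ turn one branch of $e^{i\Psi}$ into all the branches. Hence
\begin{equation}\label{poisson}
T_\CO=2\sum_{\text{strips}}I_0.
\end{equation}

\subsubsection{Deforming the surface}
The form $e^{i\Psi}da\wedge db$ is closed. So Stokes' formula gives, for $\kappa=\chi\beta_T$,
\[
\frac d{d\tau}\iint\kappa\,e^{i\Psi}\det(1+i\uV'_\tau)\,da\,db=-i\iint e^{i\Psi}\,\nabla\kappa\cdot\operatorname{adj}(1+i\uV'_\tau)\,\partial_\tau\uV_\tau\,da\,db,
\]
with $\Psi$ evaluated at $\uw+i\uV_\tau$. By \eqref{good} and \eqref{nonstat}, the term with $\nabla\beta_T$ tends to $0$ as $T\to\infty$, uniformly in $\tau$. The term with $\nabla\chi$ is supported in $|\rho|\geq\epsilon/4$, where $|e^{i\Psi}|\leq\omega_\CO e^{-cN}$. Summing \eqref{nonstat} over unit intervals of $\phi$, we get
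\[
I_0=I_1+O(D^2\omega_\CO e^{-cN}).
\]
By \eqref{good}, the integral $I_1$ converges absolutely.

\subsubsection{The critical point}
Let $w$ now denote the root attached to the strip. On the ball of radius $cD$ about $\uw$ write
\[
i\Psi_0=i\Psi_0(\uw)-NF_0,\qquad i\Psi=i\Psi_0(\uw)+\log\omega_\CO-NF.
\]
By \eqref{pert}, $F_0$ is bounded and $F=F_0+O(\fR/D)$. By \eqref{gradPsi}, the eigenvalues of $\Psi_0''(\uw)$ are $\pm2|P'(w)/P(w)|$, which have size $N/D^2$. We translate by $\uw$, divide by $D$, and make a bounded linear change of variables with bounded inverse. This gives coordinates $\uy$ in which $F_0=\uy\cdot\uy+O(|\uy|^3)$.

By Cauchy's estimates and the inverse function theorem, $F$ has exactly one critical point $\uy^*$ in a small fixed ball, and $\uy^*\ll\fR/D$. This proves the assertions on $\uw^*$ and $C_0$. In the tempered case $\Psi$ is real at real points, so $\uw^*$ is real by uniqueness. In general,
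\begin{equation}\label{mainsize}
|e^{i\Psi(\uw^*)}|=\omega_\CO e^{O(N/K)}.
\end{equation}

Taylor's formula gives $F=F(\uy^*)+(\uy-\uy^*)\cdot M(\uy)(\uy-\uy^*)$, with a symmetric holomorphic matrix $M=1+O(|\uy|+1/K)$. So $\uu=M^{1/2}(\uy-\uy^*)$ is a system of coordinates on a fixed ball, and $F=F(\uy^*)+\uu\cdot\uu$. The same construction for $F_0$ gives coordinates $\uu_0=\uu+O(1/K)$ with $F_0=\uu_0\cdot\uu_0$.

On the surface of integration of $I_1$, near $\uw$, we have $\Re(\uu_0\cdot\uu_0)\gg|\uu_0|^2$ by \eqref{good}. So a piece of this surface is a graph over a disc $|\Re\uu_0|\leq r$ of small fixed radius. By \eqref{good} again, the rest of the surface contributes $O(D^2\omega_\CO e^{-cN})$. We first shrink $\Im\uu_0$ to $0$ on this piece, which does not decrease $\Re F_0$. We then move the resulting disc by $O(1/K)$ onto the real disc $|\uu|\leq r$. Throughout, the boundary stays in $\Re F\geq c$. Hence
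\begin{equation}\label{gauss}
I_0=D^2e^{i\Psi(\uw^*)}\int_{\uu\in\BR^2,\,|\uu|\leq r}e^{-N|\uu|^2}\mathcal J(\uu)\,d\uu+O(D^2\omega_\CO e^{-cN}),
\end{equation}
where the normalized Jacobian $\mathcal J$ is holomorphic and bounded on the complex ball of radius $2r$.

The mean of $\mathcal J$ over the circle $|\uu|^2=t$ extends to a bounded holomorphic function $\sum j_\alpha t^\alpha$ on $|t|<4r^2$. Thus $|j_\alpha|\leq C^{\alpha+1}$. If this function is cut off at $t=r^2$, it differs from $\sum_{\alpha<A}j_\alpha t^\alpha$ by at most $C^At^A$ for all $t\geq0$. So the integral in \eqref{gauss} equals
\[
\frac\pi N\Big(\sum_{\alpha<A}\frac{j_\alpha\,\alpha!}{N^\alpha}+O\Big(\frac{C^AA!}{N^A}\Big)\Big).
\]

Comparing Hessians gives $\pi D^2j_0/N=\pm2\pi(-\det H)^{-1/2}$. By continuity the sign is the same as when $F=F_0$. In that case the tangent plane of the surface is $(1+i\lambda\Psi_0''(\uw))\BR^2$ with $\lambda>0$. The Gaussian integral over this plane is a product of two complex conjugate Fresnel integrals, so the sign is $+$.

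To identify the higher terms, replace $N$ by $\lambda N$ in the integral, flatten the disc onto its tangent plane at $\uw^*$, and let $\lambda\to\infty$. The stationary phase formula \cite[Theorem 7.7.5]{Hor} shows that $j_\alpha\alpha!/(j_0N^\alpha)$ is the sum in \eqref{coef}.

Finally, $e^{-cN}\leq A!/(cN)^A$ for every $A$. By \eqref{mainsize}, the error in \eqref{gauss} is therefore admissible once $K$ is large, and
\[
I_0=\frac{\pi|Z|}{|P'(w)|}\,e^{i\Psi(\uw^*)}\Big(\sum_{\alpha<A}C_\alpha(w)+O\big((CA/N)^A\big)\Big).
\]
In the same way, the error attached to $\CO$ in \eqref{ovals} can be absorbed into the term of any root on $\CO$. Since $|Z|=(2\pi|z|)^n$, the theorem follows from \eqref{ovals} and \eqref{poisson}. \qed

\subsection{The case of a single oval}
Suppose that $|z|$ is at least $e^\epsilon$ times the largest transition radius. The set $|P|>|Z|$ is connected by the maximum principle, and $P$ is unbranched on it. So there is a single oval, and $\nu=n$. On this oval $X^n=\prod|w-w_l|\leq D^n$. Thus Theorem \ref{thm} applies as soon as $|z|\geq K\fR$, and $N\geq2\pi n|z|$.

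\begin{cor}\label{cor}
There is an absolute constant $K$ such that \eqref{main} holds for all $n,A\geq1$, all indices and all $|z|\geq K\fC$. With absolute implied constants,
\[
\Phi\ll\fC^2/|z|,\qquad b_0=1+O(\fC^2/|z|^2),\qquad|b_\alpha|\leq(K\alpha)^\alpha\quad(\alpha\geq1).
\]
The functions $\Phi$ and $b_\alpha$ are determined by the measure $\frac1n\sum\delta_{(\mu_l,m_l)}$. If the index is tempered, then $\Phi$ is real, and
\[
|z|^{n-1}|J_{(\umu,\um)}(z^n)|\leq1+O\big(\fC^2/|z|^2+1/(n|z|)\big).
\]
\end{cor}

\begin{proof}
The zeros of $P$ lie within $2\fC$ of their mean $-|\um|/2n$. By the Gauss--Lucas theorem, so do the zeros of $P'$. Hence the transition radii are less than $\fC$, and the discussion above applies with $\epsilon=1$. Also $D\asymp X$.

Write $-2\pi i\overline z=Xe^{i\theta}$. Take $\arg Z=n\theta$, and take all the arguments in \eqref{Psi} close to $\theta$. Let $w$ be the root with $\frac1n\sum\log(w-w_l)=\log X+i\theta$. Replacing $z$ by $\xi z$ produces all $n$ roots. We translate the variable by the mean $(-|\um|/2n,0)$ of the $\up_l$, and call the new variable $\uu=(u_1,u_2)$. On a ball of radius $cX$ about $(X\cos\theta,X\sin\theta)$, Taylor's formula gives
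\[
\frac\Psi n=\Theta_0(\uu)-2u_1\theta-2u_2\log X+\frac{|\um|\theta}n+O\Big(\frac{\fC^2}X\Big).
\]
The main part is critical at the centre of the ball. There its value is $4\pi\Re z+|\um|\theta/n$ and its Hessian determinant is $-4/X^2$. Define
\[
\Phi(z)=\frac{\Psi(\uw^*)-|\um|\theta}n-4\pi\Re z,\qquad b_\alpha(z)=\frac{nX^{n-1}}{|P'(w)|}\,(n|z|)^\alpha C_\alpha(w).
\]
By Cauchy's estimates, the error term moves the critical point by $O(\fC^2/X)$. This gives the bounds for $\Phi$ and for $b_0=2X^{-1}(-\det(H/n))^{-1/2}$. By \eqref{coef}, $\Phi$ and $b_\alpha$ involve only $\Psi/n$ and $|\um|/n$, and these are determined by the stated measure. Since $ie^{i\theta}=[z]^{-1}$, the remaining assertions follow from Theorem \ref{thm}.
\end{proof}

\begin{example}
For the trivial index, $\Phi$ and $b_\alpha$ do not depend on $n$. The expansion of $g$ in \S\ref{s3} gives $\Phi(z)=-\Re(1/z)/24\pi+O(|z|^{-3})$. Thus $e^{in\Phi}$ is close to $1$ in every direction only when $|z|/n$ is large, whereas \eqref{main} holds for all $|z|\geq K$.
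\end{example}

\section{The kernel $J_{(\uo,\um)}(z^n)$ on the whole of $\BC^\times$}\label{s6}

In this section $\umu=\uo$, and all constants are absolute.

\subsection{An Airy type formula}
For $m\in\BZ$ put $q_l=\frac12(1+|m+m_l|)$ and $q=\min q_l$. Define the odd function
\[
\varphi(t)=\frac1i\sum_l\log\frac{\Gamma(q_l+it)}{\Gamma(q_l-it)}-2nt\log X.
\]
Let $v$ run through the numbers $q_l+j$, with $1\leq l\leq n$ and $j\geq0$. The series for $\psi=\Gamma'/\Gamma$ gives $\varphi'(t)=Q(t^2)$, where
\[
Q(y)=2\sum_l\psi(q_l)-2n\log X+\sum_v\Big(\frac2v-\frac{2v}{v^2+y}\Big).
\]
This function increases from $-\infty$ to $\infty$ on $(-q^2,\infty)$. Let $y_m$ be its zero there, and let $t_m=\sqrt{y_m}$ be taken on the nonnegative real or imaginary axis. Put
\[
x_m=\operatorname{sgn}(y_m)\big(\tfrac32|\varphi(t_m)|\big)^{2/3},\quad
p_m=\frac{(x_m/y_m)^{1/4}}{Q'(y_m)^{1/2}},\quad
\Lambda_m=\frac{Q'(y_m)(q^2+y_m)^2}{(q^2+|y_m|)^{1/2}},
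\]
with the limiting value $p_m=Q'(0)^{-1/3}$ if $y_m=0$. The envelope of $\Ai(-x)$ is
\[
\mathcal M(x)=(1+|x|)^{-1/4}\exp\big(-\tfrac23\max\{-x,0\}^{3/2}\big).
\]

\begin{thm}\label{airy}
For all $n\geq1$, $\um\in\BZ^n$ and $z\in\BC^\times$,
\[
|z|^nJ_{(\uo,\um)}(z^n)=\frac1{2\pi}\sum_{m\in\BZ}i^{\sum_l|m+m_l|}[z]^{nm}\,p_m\Big(\Ai(-x_m)+O\Big(\frac{\mathcal M(x_m)}{\Lambda_m}\Big)\Big).
\]
We have $\Lambda_m\gg\#\{l:q_l=q\}$. For $\um=\uo$ we therefore have $\Lambda_m\gg n$ for all $m$ and $z$, and in that case also $\Lambda_m\gg n|z|$ whenever $y_m\geq-q^2/2$.
\end{thm}

\begin{proof}
Write $Y=q^2+y_m$, $L=Y/(q^2+|y_m|)^{1/2}$ and $Q'=Q'(y_m)$, so that $\Lambda=\Lambda_m=Q'YL$. Each $l$ with $q_l=q$ contributes to $Q'$ the sum
\[
\sum_{j\geq0}\frac{2(q+j)}{((q+j)^2+y_m)^2}\geq\max\Big\{\frac{2q}{Y^2},\frac1{2Y}\Big\}.
\]
The second bound comes from comparison with a telescoping sum. Hence $\Lambda\gg(1+L)\#\{l:q_l=q\}$. If $\um=\uo$ and $y_m\geq-q^2/2$, then $L\asymp\sqrt Y$, and $\sqrt Y\asymp X$ by Stirling's formula and $Q(y_m)=0$. This proves the assertions on $\Lambda_m$.

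By \eqref{def}, it remains to show that
\begin{equation}\label{goal}
\frac1{2\pi}\int e^{i\varphi(t)}dt=p_m\big(\Ai(-x_m)+O(\mathcal M(x_m)/\Lambda)\big).
\end{equation}

\emph{The contour.} Since $Q(y_m)=0$, we may write
\begin{equation}\label{avg}
\varphi'(t)=Q'\sum_v\pi_v\,\frac{t^2-y_m}{1+(t^2-y_m)/(v^2+y_m)},\qquad\pi_v>0,\quad\sum_v\pi_v=1.
\end{equation}
Let $\varpi=e^{\pi i/6}$. In the right half-plane take the ray $t=t_m+\ell\varpi$, $\ell\geq0$. If $y_m>0$, add the segment $t=t_m-\ell\varpi$, $0\leq\ell\leq t_m/2$, and the horizontal segment from its end to the imaginary axis. Complete the contour by the reflection $t\mapsto-\overline t$, which conjugates $e^{i\varphi}$. The contour passes below the poles $iv$.

On the ray we have $0<\arg(t^2-y_m)\leq2\pi/3$. So each term of $\varpi\varphi'$ in \eqref{avg} has argument in $[\pi/6,5\pi/6]$. On the slanted segment we have $-\pi/6\leq\arg t\leq0$. There each term of $-\varpi\varphi'$ is a positive multiple of $\varpi^2(t+t_m)/(v^2+t^2)$, and so has argument in $[\pi/6,2\pi/3]$. On both pieces we obtain
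\begin{equation}\label{descent}
\Im\big(\varphi(t)-\varphi(t_m)\big)\gg Q'\ell\min\{\ell(|t_m|+\ell),\,Y\}.
\end{equation}
On the horizontal segment $\Im Q(t^2)<0$, so $|e^{i\varphi}|$ decreases towards the imaginary axis. Since $L(|t_m|+L)\gg Y$ and $\Lambda\gg1$, the parts of the contour with $\ell\gg L$ contribute
\begin{equation}\label{tail}
O\big(Le^{-c\Lambda}|e^{i\varphi(t_m)}|\big).
\end{equation}
Now let $\delta>0$ be a small absolute constant.

\emph{The case $|t_m|\geq\delta q$.} If horizontal segments are present, then $t_m\asymp L$, and they are also covered by \eqref{tail}. By \eqref{avg}, the function $(\varphi(t_m+L\tau)-\varphi(t_m))/\Lambda$ is holomorphic and bounded for $|\tau|\leq\frac18$. Its second derivative at $0$ has size $1$, because $\varphi''(t_m)=2t_mQ'$. Laplace's method therefore evaluates the left side of \eqref{goal} as
\[
\frac{\cos(\frac23x_m^{3/2}-\frac\pi4)+O(1/\Lambda)}{(\pi t_mQ')^{1/2}}
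\qquad\text{or}\qquad
\frac{e^{-\frac23|x_m|^{3/2}}(1+O(1/\Lambda))}{2(\pi|t_m|Q')^{1/2}},
\]
according as $y_m>0$ or $y_m<0$. Integrating \eqref{avg} from $0$ to $t_m$ shows that
\[
|x_m|^{3/2}\gg Q'|t_m|^3\min\{1,Y/q^2\}\gg\Lambda.
\]
So \eqref{goal} follows from the asymptotic formulae for the Airy function.

\emph{The case $|t_m|<\delta q$.} By continuity we may suppose that $y_m\neq0$. Put $t=\delta q\tau$ and $\varphi(t)=Mf(\tau)$, where $M=Q'(\delta q)^3\asymp\Lambda$. By \eqref{avg},
\[
f'(\tau)=(\tau^2-y)s(\tau),\qquad y=y_m/(\delta q)^2\in(-1,1),
\]
where $s(\pm\sqrt y)=1$ and $s=1+O(\delta^2)$ on $|\tau|\leq10$. Let $x=M^{-2/3}x_m$, so that $x=y(1+O(\delta^2))$, and let $\lambda=(y/x)^{1/2}$.

The function $f(\lambda u)-\frac13u^3+xu$ has double zeros at $\pm\sqrt x$. So it equals $(u^2-x)^2E(u)$, and $E\ll\delta^2$ on $|u|\leq6$ by the maximum principle. On substituting $\tau=\lambda u+(u^2-x)k$ and dividing by $(u^2-x)^2$, the equation $f(\tau)=\frac13u^3-xu$ becomes
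\[
E(u)+\lambda^2s(\lambda u)k+O(k^2)=0.
\]
By Rouch\'e's theorem it has a unique small solution $k(u)\ll\delta^2$, which is holomorphic. Thus $\tau=u+O(\delta^2)$. Differentiating the equation for $f(\tau)$ twice at $\pm\sqrt x$ gives
\[
\frac{d\tau}{du}=(x/y)^{1/4}+(u^2-x)h(u),
\]
with $h$ holomorphic and bounded on $|u|\leq5$.

We truncate the rays at $\ell=3\delta q$ and change variables. We then use the contour constructed as above for the phase $M(\frac13u^3-xu)$, which satisfies \eqref{descent} with $Q'=M$ and $Y=\infty$. The tails, the adjustments of the end points and the boundary terms are all covered by \eqref{tail}. This is admissible, since $p_m\asymp LM^{-1/3}$ and $|x_m|\ll M^{2/3}$. The constant term of $d\tau/du$ gives $p_m\Ai(-x_m)$. After one integration by parts, the other term is
\[
\ll\frac qM\int\big|e^{iM(u^3/3-xu)}\big|\,|du|\ll\frac qM\,M^{-1/3}\mathcal M(x_m)\ll\frac{p_m\mathcal M(x_m)}\Lambda.\qedhere
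\]
\end{proof}

\subsection{The rank-one case and the large rank limit}
For $n=1$ and $\um=\uo$, the left side of \eqref{goal} is $XJ_{|m|}(2X)$. Thus \eqref{goal} extends to every rank the uniform Airy approximation of the classical Bessel function \cite[Chapter 11]{Olv}. At the other extreme we have the following limit.

\begin{cor}
Let $\varkappa=14\zeta(3)$, fix $x\in\BR$, and let
\[
|z|=(8\pi e^{\gamma_0})^{-1}\exp\big(\tfrac12\varkappa^{1/3}n^{-2/3}x\big).
\]
Then, uniformly in $\arg z$,
\[
\lim_{n\to\infty}2\pi(\varkappa n)^{1/3}|z|^nJ_{(\uo,\uo)}(z^n)=\Ai(-x).
\]
\end{cor}

\begin{proof}
Recall that $\psi(\frac12)=-\gamma_0-\log4$. For $m=0$ we have $Q(0)=-(\varkappa n)^{1/3}x$ and $Q'(0)=\varkappa n$. Hence $x_0\to x$ and $p_0\sim(\varkappa n)^{-1/3}$.

For $m\neq0$ we have $q\geq1$, and we integrate along $t=b+\frac14i$. There $|e^{i\varphi}|$ is the $n$-th power of
\[
X^{1/2}\big|\Gamma(q-\tfrac14+ib)/\Gamma(q+\tfrac14+ib)\big|.
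\]
This quantity is $O(|q+ib|^{-1/2})$. Since $\Re\psi(a+ib)\geq\psi(a)$ for $a>0$, it is also at most $(Xe^{-\psi(3/4)})^{1/2}$, which tends to a limit less than $1$. So these terms contribute $O(e^{-cn})$ in total.
\end{proof}

The constant $8\pi e^{\gamma_0}$ is familiar from the conditional discriminant bounds of Serre and Odlyzko \cite{Odl}, where it also comes from $\psi(\frac12)$.

\subsection{Concluding remarks}
For $\umu\neq\uo$ we have not treated the transition annuli excluded by (A), nor the small ovals excluded by (B). Both occur only in the region $|z|\ll\fC$. The proof of Theorem \ref{airy} does not carry over to that case, because the phase of a single Fourier coefficient may then have more than two critical points.

\end{document}
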